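\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact range of the parity conjecture]{The exact range of the parity conjecture for Hilbert schemes of points on threefolds}
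\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parity conjecture of Okounkov and Pandharipande predicts that every tangent space to $\Hilb^d(\AA^3)$ has dimension congruent to $d$ modulo $2$. It is known for homogeneous ideals, and it fails for $d\ge12$ in characteristic different from $2$. We prove it in all the remaining cases: for every ideal in characteristic $2$, and for every ideal of colength at most $11$. We also find the exact range for Quot schemes of every rank, where a new counterexample of length $7$ appears. Finally, we determine the Du Val singularities and the gradings for which the conjecture holds in every length.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Hilb^d(\AA^n)$ be the Hilbert scheme of subschemes of length $d$ of affine space over an algebraically closed field $\kk$. For $n=2$ all its tangent spaces have dimension $2d$ \cite{Fogarty}, whereas for $n\ge3$ and $d\ge4$ their dimension varies from point to point.

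The case $n=3$ has additional structure, because $\Hilb^d(\AA^3)$ is cut out by the derivatives of one function on a smooth variety \cite{BBS}. The following prediction arose from its role in Donaldson--Thomas theory \cite{MNOP}. We write $T_\xi$ for the tangent space at a closed point $\xi$.

\begin{conj}[Okounkov--Pandharipande]\label{ConjOP}
Every $\xi\in\Hilb^d(\AA^3)$ satisfies
$$\dim T_\xi\equiv d\pmod 2.$$
\end{conj}

The case of monomial ideals is due to Maulik, Nekrasov, Okounkov, and Pandharipande \cite{MNOP}. Ramkumar and Sammartano \cite{RS} extended it to homogeneous ideals. Jelisiejew, Ramkumar, and Sammartano \cite{JRS} extended it further to the linkage classes of homogeneous ideals. On the other hand, Giovenzana, Giovenzana, Graffeo, and Lella \cite{GGGL} found counterexamples for all $d\ge12$ when $\ch\kk\ne2$. They left two questions open: whether the conjecture holds for $d\le11$, and whether it holds in characteristic $2$.

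We answer both questions, with no homogeneity assumption.

\begin{thm}\label{TheoremMain}
Conjecture \ref{ConjOP} holds at every point of $\Hilb^d(\AA^3)$ if and only if $\ch\kk=2$ or $d\le11$.
\end{thm}

The problem has an analogue for the Quot scheme of a vector bundle of rank $r$, see Question \ref{QueQuot}. It was settled for graded modules in \cite{RS}, while \cite{GGGL2} gives counterexamples for $r\ge2$ and $d\ge8$. Theorem \ref{TheoremQuot}, which contains Theorem \ref{TheoremMain}, decides it for all $r$, $d$, and $\kk$. There is no counterexample in characteristic $2$. In every other characteristic, the shortest counterexample has length $12$ if $r=1$, length $8$ if $r=2$, and length $7$ if $r\ge3$.

The proof yields two results in arbitrary length when $\ch\kk\neq2$. Conjecture \ref{ConjOP} holds for all finite subschemes of a Du Val singularity exactly when the singularity is not of type $A_{2j}$ (Theorem \ref{TheoremDuVal}). Moreover, we find all gradings by abelian groups for which the theorem of \cite{RS} on homogeneous ideals remains true (Theorem \ref{TheoremGradings}).

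We first express the failure of parity as the rank, modulo $2$, of the Hessian of the superpotential. In characteristic $2$ the Hessian is alternating, so its rank is even. Next, we show that the failure of parity is preserved by a suitable linkage of modules. On a Du Val singularity, linkage lowers the length until one reaches a module defined by a line bundle on the minimal resolution. For these modules we compute the parity exactly; in type $A_{2j}$ we do so by comparison with characteristic $2$. The short modules which escape this argument all admit a convenient grading.

We do not decide whether Conjecture \ref{ConjOP} holds on a dense open subset of $\Hilb^d(\AA^3)$ for all $d$ when $\ch\kk\ne2$, a question raised in \cite{RS}.

\section*{Proof of the main result}

Let $X$ be a smooth threefold over $\kk$ and $\mathcal F$ a vector bundle of rank $r\geq1$ on $X$. We denote by $\Quot^d_X(\mathcal F)$ the scheme of quotients of $\mathcal F$ of length $d$. The next question is from \cite{RS}.

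\begin{question}\label{QueQuot}
Does $\dim T_\xi\equiv rd\pmod2$ hold for all $\xi\in\Quot^d_X(\mathcal F)$?
\end{question}

Let $S=\kk[x,y,z]$, $\hS=\kk[[x,y,z]]$, and $\mm=(x,y,z)$, and let $S_i$ be the space of forms of degree $i$. We write $hom$ and $ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $[\cdot]_\gamma$ for a graded component. For a module $M$ of finite length, set
$$\eps(M)=ext^1(M,M)-hom(M,M)\in\Z/2.$$
If $M=F/K$ has length $d$ and $F$ is free of rank $r$, the tangent space at the corresponding point is $\Hom(K,M)$. The exact sequence
\begin{equation}\label{EqFour}
0\to\Hom(M,M)\to\Hom(F,M)\to\Hom(K,M)\to\Ext^1(M,M)\to0
\end{equation}
shows that $hom(K,M)-rd\equiv\eps(M)$. The invariant $\eps$ is a sum over the points of the support, and each summand can be computed after completion. Thus, Question \ref{QueQuot} concerns the vanishing of $\eps$ on $\hS$-modules of finite length. We regard these also as $S$-modules, and we are free to make formal changes of coordinates. Since the $\kk$-dual is an exact duality, we have $\eps(M^\vee)=\eps(M)$.

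The quadratic form in our first lemma is the Hessian of the superpotential of \cite{BBS}. An argument for tangent parity through the rank of this Hessian also appears in \cite[Proposition 11.24]{SS}.

\begin{lemma}[Hessian]\label{LemmaHessian}
Let $M$ be an $S$-module of finite length, and view $x,y,z$ as elements of $\fg=\Hom_\kk(M,M)$. Let $H$ be the polar bilinear form of
$$Q(A,B,C)=\operatorname{tr}\big(x[B,C]+y[C,A]+z[A,B]\big),\qquad (A,B,C)\in\fg^3.$$
Then $\eps(M)\equiv\rk H$.

Suppose that $S$ and $M=F/K$ are graded by an abelian group $\Gamma$, with $x,y,z$ homogeneous, and let $\sigma=\deg x+\deg y+\deg z$. Give $(A,B,C)$ degree $\gamma$ if its entries have degrees $\gamma+\deg x$, $\gamma+\deg y$, $\gamma+\deg z$, and let $H_\gamma$ be the restriction of $H$ to $[\fg^3]_\gamma$. Then
\begin{equation}\label{EqCentral}
\eps(M)\equiv\sum_{2\gamma=-\sigma}\rk H_\gamma,
\end{equation}
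and for $2\gamma=-\sigma$ we have
\begin{equation}\label{EqRank}
\rk H_\gamma=\dim[\fg^3]_\gamma-\dim[\fg]_\gamma+\dim[\Hom(F,M)]_\gamma-\dim[\Hom(K,M)]_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The Koszul complex of $x\otimes1-1\otimes x$, $y\otimes1-1\otimes y$, $z\otimes1-1\otimes z$ on $S\otimes_\kk M$ is a free resolution of $M$. Hence $\Ext^\bullet(M,M)$ is the cohomology of the Koszul complex $\fg\to\fg^3\to\fg^3\to\fg$ of the operators $[x,-],[y,-],[z,-]$. The value of $H$ on $(A,B,C)$ and $(A',B',C')$ is
$$\operatorname{tr}\big(A'([y,C]-[z,B])+B'([z,A]-[x,C])+C'([x,B]-[y,A])\big).$$
Therefore the radical of $H$ is the space of $1$-cocycles. With $d=\len M$, its dimension is $ext^1(M,M)+d^2-hom(M,M)$. Subtracting this from $3d^2$ proves the first claim.

In the graded case, $H$ pairs degree $\gamma$ only with degree $-\sigma-\gamma$. Each pair of distinct degrees contributes an even number to the rank, which gives \eqref{EqCentral}. Counting cocycles in degree $\gamma$ and using \eqref{EqFour} gives \eqref{EqRank}.
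\end{proof}

We call a grading \emph{odd} if $\sigma\notin2\Gamma$. The standard grading is odd, and $\Gamma$ is allowed to have torsion.

\begin{cor}\label{CorOdd}
If $\ch\kk=2$, or if $M$ admits an odd grading, then $\eps(M)=0$. Moreover, $\eps$ is additive on direct sums.
\end{cor}

\begin{proof}
In characteristic $2$ we have $H(v,v)=2Q(v)=0$, so $H$ is alternating and has even rank. For an odd grading the sum \eqref{EqCentral} is empty. For $M=M_0\oplus M_1$, apply \eqref{EqCentral} to the $\Z$-grading with $x,y,z$ in degree $0$ and $M_i$ in degree $i$.
\end{proof}

Lemma \ref{LemmaHessian} also lets us verify a counterexample of length $7$ by hand.

\begin{example}\label{ExampleSeven}
Assume $\ch\kk\ne2$. Let $M$ have basis $v_0,v_1,v_2,p_1,p_2,q_1,q_2$, with
$$zv_0=v_1,\quad zv_1=v_2,\quad zp_i=q_i,\quad xv_0=q_1,\quad yv_0=q_2,\quad xp_2=v_2,\quad yp_1=-v_2,$$
and all other products zero. Any composition of two distinct variables vanishes, so $M$ is an $S$-module. It is generated by $v_0,p_1,p_2$. It is $\Z^2$-graded by $\deg x=\deg q_1=(3,0)$, $\deg y=\deg q_2=(0,3)$, $\deg z=(1,1)$, $\deg v_i=(i,i)$, and $\deg p_i=\deg q_i-(1,1)$.

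The only degree in \eqref{EqCentral} is $\gamma=(-2,-2)$. The space $[\fg^3]_\gamma$ has twelve coordinates $a_i,b_i,c_i$, namely the following matrix entries of $A,B,C$:
$$
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
a_i&q_2\to v_1&v_1\to p_1&v_2\to q_1&p_2\to v_0\\
b_i&q_1\to v_1&v_1\to p_2&v_2\to q_2&p_1\to v_0\\
c_i&v_2\to v_1&v_1\to v_0&q_1\to p_1&q_2\to p_2
\end{array}
$$
In these coordinates,
\begin{align*}
Q={}&c_1(a_2+b_2)+c_2(a_1-b_1)+c_3(b_4-a_3)-c_4(a_4+b_3)\\
&+a_4b_2-a_2b_4+a_1b_3-a_3b_1+a_2b_1-a_1b_2.
\end{align*}
The coefficients of the $c_i$ are independent linear forms, so four hyperbolic planes split off. The remaining form is obtained by setting these coefficients to zero. It equals $2a_1a_2-(a_1+a_2)(a_3+a_4)$, which has rank $3$. Thus $\rk H_\gamma=11$ and $\eps(M)=1$.
\end{example}

We turn to linkage. The compatibility of linkage of ideals with deformations goes back to Buchweitz \cite{Buchweitz}, and it is applied to parity in \cite{JRS}. We need a version for modules.

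\begin{lemma}[Linkage]\label{LemmaLinkage}
Let $F$ be a free $\hS$-module of rank $r$, and let $U\subseteq K\subseteq F$ be submodules of finite colength such that $U$ is generated by $r+2$ elements. Set $G=F/U$, $M=F/K$, and $P=K/U$. Then $P^\vee$ is a quotient of $G$, and $\eps(P^\vee)=\eps(M)$.
\end{lemma}

\begin{proof}
The Buchsbaum--Rim complex
$$0\to F^*\to(\hS^{r+2})^*\to\hS^{r+2}\to F$$
is a free resolution of $G$ \cite[Section A2.6]{Eisenbud}. Its outer maps are transposes of each other, so $G^\vee\cong\Ext^3(G,\hS)\cong G$, and $P^\vee$ is a quotient of $G$. The nonzero entries of the middle map are, up to sign, maximal minors of the presentation matrix, so they annihilate $G$. Hence $\Hom(U,G)=G^{r+2}$ surjects onto $\Hom(U,M)=M^{r+2}$.

Consider the exact sequence
$$0\to\Hom(P,M)\to\Hom(K,M)\to\Hom(U,M)\xrightarrow{\ \delta\ }\Ext^1(P,M).$$
By naturality, the composition of $\Hom(U,G)\to\Hom(U,M)$ with $\delta$ equals the composition
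$$\Hom(U,G)\twoheadrightarrow\Ext^1(G,G)\xrightarrow{\ \rho\ }\Ext^1(P,M),$$
where $\rho$ is induced by $P\to G\to M$. Thus $\rk\delta=\rk\rho$, and
$$\eps(M)\equiv hom(K,M)-(r+2)\len M=hom(P,M)-\rk\rho.$$
The right side is unchanged when $0\to P\to G\to M\to0$ is replaced by its dual $0\to M^\vee\to G^\vee\to P^\vee\to0$. Since $G^\vee\cong G$, the same formula computes $\eps(P^\vee)$.
\end{proof}

From now on we assume $\ch\kk\ne2$, unless stated otherwise. By a \emph{Du Val singularity} we mean a ring $R=\hS/(f)$ where, in suitable coordinates, $f$ is one of
\begin{gather*}
A_{N-1}:\ xy-z^N\ (N\ge2),\qquad D_n:\ x^2+y^2z+z^{n-1}\ (n\ge4),\\
E_6:\ x^2+y^3+z^4,\qquad E_7:\ x^2+y^3+yz^3,\qquad E_8:\ x^2+y^3+z^5.
\end{gather*}
These are rational double points. Consequently, every resolution $Y$ has $H^1(\cO_Y)=H^1(\omega_Y)=0$, the minimal resolution $Y_0$ has trivial canonical bundle, and a line bundle on $Y_0$ is determined by its degrees on the exceptional curves \cite{Lipman69}. We also use duality in the following form \cite{Lipman78}: if $E\subseteq Y$ is the closed fiber and $\mathcal M$ is a line bundle, then $H^1(Y,\mathcal M^{-1})$ is dual to $H^1_E(Y,\mathcal M\otimes\omega_Y)$.

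When $L=R$, the submodules produced by the next lemma are the good ideals of Goto, Iai, and Watanabe \cite{GIW}. The length computation is modeled on Lipman's theory of adjoint ideals \cite{Lipman94}.

\begin{lemma}[Reduction]\label{LemmaReduction}
Let $R$ be a Du Val singularity, $L$ a reflexive $R$-module of rank one, and $M$ a quotient of $L$ of finite length. There is a globally generated line bundle $\cL$ on $Y_0$, agreeing with $L$ outside the closed fiber, such that $M'=L/H^0(\cL)$ satisfies
$$\eps(M')=\eps(M)\qquad\text{and}\qquad\len M'\le\len M.$$
\end{lemma}

\begin{proof}
We use induction on $\len M$. Write $M=L/J$, and regard $J\subseteq L$ as fractional ideals. Starting from $Y_0$, blow up repeatedly a point where the sheaf generated by $J$ is not invertible. This gives a resolution $Y$ on which $\cL=J\cO_Y$ is invertible. We have $\omega_Y=\cO_Y(\Delta)$, where $\Delta$ is effective and its support is the exceptional locus of $Y\to Y_0$.

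Since the closed fiber $E$ is a curve, two general elements $s,t\in J$ generate $\cL$. They give an exact sequence
$$0\to\cL^{-1}\to\cO_Y^2\to\cL\to0.$$
It follows that $H^1(\cL)=H^1(\cL(\Delta))=0$ and $H^0(\cL)/(s,t)\cong H^1(\cL^{-1})$. As $H^0(Y\setminus E,\cL)=L$, the last module is dual to
$$H^1_E(\cL(\Delta))\cong L/H^0(\cL(\Delta)).$$
Adjunction gives $\chi(\cO_\Delta)=-\Delta^2$, so
$$\len\frac{H^0(\cL(\Delta))}{H^0(\cL)}=\chi\big(\cL(\Delta)|_\Delta\big)=\cL\cdot\Delta.$$
Adding up, we obtain
$$\len L/(s,t)=2\len L/H^0(\cL)-\cL\cdot\Delta.$$

Now $J\subseteq H^0(\cL)$, and $\cL$ has nonnegative degree on every exceptional curve. If $Y\ne Y_0$, it has positive degree on the curve created last. Thus either $Y=Y_0$ and $J=H^0(\cL)$, in which case we are done, or $\len L/(s,t)<2\len M$.

Suppose the latter. The module $L$ has projective dimension one over $\hS$, so it has a square presentation matrix, and Lemma \ref{LemmaLinkage} applies to $G=L/(s,t)$. It produces a quotient of $L$ with the same $\eps$ as $M$ and of length $\len G-\len M<\len M$. We conclude by induction.
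\end{proof}

In type $A$, the modules $M'$ can be written down.

\begin{notation}\label{NotationMb}
Embed $S/(xy-z^N)$ in $\kk[x^{\pm1},z^{\pm1}]$ by $y=x^{-1}z^N$. For $b\in\Z^N$, set
$$a=\sum_l b_l,\qquad\varphi(i)=\sum_l\max(0,b_l-i),\qquad\psi(i)=\max(0,a-Ni).$$
Let $L_b$ be spanned by the monomials $x^iz^j$ with $j\ge\psi(i)$, and $J_b$ by those with $j\ge\varphi(i)$. These are $S$-modules, and $M_b=L_b/J_b$ has finite length. They are $\Z^2$-graded by $\deg x^iz^j=(i,j)$, with $\sigma=(0,N+1)$.
\end{notation}

The minimal resolution of $xy=z^N$ is toric. Its invariant prime divisors $C_0,\dots,C_N$ form a chain, the order of $x^iz^j$ along $C_l$ is $j+li$, and $C_1,\dots,C_{N-1}$ are the exceptional curves. The divisor $-\sum_l(b_1+\dots+b_l)C_l$ has degree $b_l-b_{l+1}$ on the exceptional curve $C_l$. If $b_1\ge\dots\ge b_N$, its module of sections is $J_b$, and its module of sections outside the exceptional curves is $L_b$. Hence, in type $A_{N-1}$, the module $M'$ of Lemma \ref{LemmaReduction} is isomorphic to some $M_b$. If $L=R$, then $N$ divides $a$.

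Adding an integer to all the $b_l$ does not change $M_b$ up to isomorphism, and replacing $b$ by $-b$ exchanges $x$ and $y$. We may therefore assume $0\le a\le N/2$. The function $h=\varphi-\psi$ is then given by
\begin{equation}\label{Eqh}
h(i)=\sum_l\max(0,b_l-i)\ \text{ for }i\ge1,\qquad h(i)=\sum_l\max(0,i-b_l)\ \text{ for }i\le0.
\end{equation}
Summing over $i$ gives
\begin{equation}\label{EqLength}
2\len M_b=\sum_l b_l^2-a.
\end{equation}
If $N$ is even, the grading is odd and $\eps(M_b)=0$. If $N$ is odd, the answer depends on the characteristic.

\begin{lemma}[Median formula]\label{LemmaMedian}
Let $N=2c-1$ and $0\le a\le c-1$, and let $\mu$ be the median of $b_1,\dots,b_N$. Then $\eps(M_b)=1$ if and only if exactly one of the following holds: $\mu$ is even; $\mu$ is zero in $\kk$.
\end{lemma}

\begin{proof}
In this proof $\kk$ may have any characteristic. The only degree in \eqref{EqCentral} is $\gamma=(0,-c)$.

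Map $F=Se_0\oplus Se_1$ onto $L_b$ by $e_0\mapsto z^a$ and $e_1\mapsto x$. The kernel is free on
$$s_1=xe_0-z^ae_1,\qquad s_2=ye_1-z^{N-a}e_0.$$
The preimage $K$ of $J_b$ is generated by $s_1,s_2$ and the elements
$$g_i=x^{i-1}z^{h(i)}e_1\quad(i\ge1),\qquad g_i=y^{-i}z^{h(i)}e_0\quad(i\le0),$$
whose images $x^iz^{\varphi(i)}$ form a $\kk[z]$-basis of $J_b$. Put $n_i=\varphi(i)-\varphi(i+1)=\#\{l\mid b_l>i\}$. Then
\begin{align*}
xg_i-z^{n_i}g_{i+1}&=\begin{cases}0&i>0,\\ z^{h(0)}s_1&i=0,\\ y^{-i-1}z^{h(i)}(ys_1+z^as_2)&i<0,\end{cases}\\
yg_{i+1}-z^{N-n_i}g_i&=\begin{cases}x^{i-1}z^{h(i+1)}(z^{N-a}s_1+xs_2)&i>0,\\ z^{h(1)}s_2&i=0,\\ 0&i<0.\end{cases}
\end{align*}
These relations present $K$, since they reduce every element to its unique expression in $Ss_1\oplus Ss_2\oplus\bigoplus_i\kk[z]g_i$.

A homomorphism $K\to M_b$ of degree $\gamma$ kills $s_1$, because $a<c$. It has the form
$$s_2\mapsto\tau z^{c-1},\qquad g_i\mapsto t_ix^iz^{\varphi(i)-c}\qquad(\tau,t_i\in\kk).$$
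Note that $z^{c-1}\in L_b$. We set a coefficient equal to zero when the corresponding component of $M_b$ vanishes. That is, $t_i=0$ if $h(i)<c$, and $\tau=0$ if $\varphi(0)<c$. The relations become the following equations in $M_b$:
$$
(t_i-t_{i+1}-\tau\mathbf 1_{i<0})\,x^{i+1}z^{\varphi(i)-c}=0,\qquad
(t_{i+1}-t_i-\tau\mathbf 1_{i\ge0})\,x^iz^{\varphi(i+1)+c-1}=0.
$$
If one of these monomials is not in $L_b$, every term of its coefficient is already zero. The first monomial lies in $J_b$ exactly when $n_i\ge c$, that is, when $i<\mu$. The second lies in $J_b$ exactly when $i\ge\mu$. So the equations are equivalent to
$$t_{i+1}-t_i=\begin{cases}\tau&0\le i<\mu,\\-\tau&\mu\le i<0,\\0&\text{otherwise.}\end{cases}$$

Since $t_i=0$ for $|i|\gg0$, a solution is determined by $\tau$, which must satisfy $\mu\tau=0$. Only the $t_i$ with $i$ strictly between $0$ and $\mu$ can then be nonzero. If $\mu\ne0$, then $\varphi(0)\ge c$, and $h(i)\ge c$ for these $i$ by \eqref{Eqh}, so our conventions impose no further condition. Thus, for $\mu\ne0$, the space $[\Hom(K,M_b)]_\gamma$ has dimension $1$ if $\mu$ is zero in $\kk$, and dimension $0$ otherwise. For $\mu=0$ its dimension is independent of $\kk$.

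The other three terms in \eqref{EqRank} count monomials, so they are independent of $\kk$. In characteristic $2$ the rank of $H_\gamma$ is even, by Corollary \ref{CorOdd}. Comparing \eqref{EqRank} over $\kk$ with \eqref{EqRank} in characteristic $2$ gives the statement.
\end{proof}

\begin{example}\label{ExampleEightTwelve}
Let $N=3$. For $b=(4,-2,-2)$ we get $M_b=S/I_0$, where
$$I_0=\big((y)+(x,z)^2\big)^2+(xy-z^3).$$
It has length $12$, and $\eps(M_b)=1$ because $\mu=-2$. This is the counterexample of \cite{GGGL}. For $b=(2,2,-3)$ we get a module with two generators, length $8$, and $\eps(M_b)=1$. A module with these three properties was first found in \cite{GGGL2}.
\end{example}

\begin{cor}\label{CorTypeA}
Let $R$ be of type $A$, and let $M$ be a finite length quotient of a reflexive $R$-module $L$ of rank one. If $\eps(M)=1$, then $\len M\ge8$. If moreover $L=R$, then $\len M\ge12$.
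\end{cor}

\begin{proof}
By Lemma \ref{LemmaReduction} we may assume $M=M_b$, with $N=2c-1\ge3$ and $0\le a\le c-1$. By Lemma \ref{LemmaMedian} we have $|\mu|\ge2$. So $c$ of the $b_l$ have the same sign and absolute value at least $2$, and the sum of the other $c-1$ has absolute value at least $2c-a$. By \eqref{EqLength} and the Cauchy--Schwarz inequality,
$$2\len M\ge4c+\frac{(2c-a)^2}{c-1}-a.$$
The right side is smallest for $a=c-1$, where it equals $4c+4+\frac4{c-1}\ge16$. If $L=R$, then $a=0$, and it equals $8c+4+\frac4{c-1}\ge24$.
\end{proof}

\begin{thm}\label{TheoremDuVal}
Let $R$ be a Du Val singularity, with $\ch\kk\ne2$. Conjecture \ref{ConjOP} holds for all finite subschemes of $\operatorname{Spec}R$ if and only if $R$ is not of type $A_{2j}$ with $j\geq1$.
\end{thm}

\begin{proof}
In type $A_{N-1}$ with $N$ odd, the vector $b=(2,\dots,2,2-2N)$ has $a=0$ and $\mu=2$, so it gives a counterexample. For the other types, apply Lemma \ref{LemmaReduction} with $L=R$. We have seen that $\eps(M')=0$ in type $A_{N-1}$ with $N$ even.

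In types $D_n,E_6,E_7,E_8$, the equation is homogeneous for the weights
$$(n-1,n-2,2),\qquad(6,4,3),\qquad(9,6,4),\qquad(15,10,6),$$
respectively, and each triple has odd sum. The action of $\mathbb G_m$ lifts to the minimal resolution of the graded surface, and it preserves each exceptional curve because $\mathbb G_m$ is connected. The ideal $H^0(\cL)$ is defined by orders of vanishing along these curves, so it is homogeneous. Hence $\eps(M')=0$ by Corollary \ref{CorOdd}.
\end{proof}

To apply these results to short modules, we need to find Du Val equations.

\begin{lemma}\label{LemmaRecognition}
Let $M=F/K$ have finite length, where $F=\hS^r$ and $r\in\{1,2\}$. Let $f\in\mm^2$ be the determinant of $r$ elements of $K$.
\begin{enumerate}
\item If the quadratic part of $f$ is not a square, then $M$ is a quotient of a rank one reflexive module $L$ over a singularity $R$ of type $A$.
\item If the quadratic part of $f$ is $x^2$ and the cubic part of $f(0,y,z)$ is not a cube, then the same holds with $R$ of type $D$.
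\end{enumerate}
Here $0$ counts as a square and as a cube. If $r=1$, then $L=R$.
\end{lemma}

\begin{proof}
Choose $n\ge4$ with $\mm^nF\subseteq K$. We may take the $r$ elements to be polynomial, and add to their entries general members of $S_n+S_{n+1}$. This space realizes all $1$-jets at each point of $\AA^3\setminus\{0\}$. The $1$-jets of matrices at which the determinant and its differential vanish have codimension $4$. We may therefore assume that $f=0$ has an isolated singularity. Under hypothesis (1), respectively (2), an isolated singularity is of type $A$, respectively $D$ \cite{GK}. The cokernel $L$ of the matrix is a maximal Cohen--Macaulay module over $R=\hS/(f)$, and it has rank one because its determinant is $f$.
\end{proof}

In the next two proofs, $h_i=\dim\mm^iM/\mm^{i+1}M$ denotes the Hilbert function, and we apply Corollary \ref{CorOdd} whenever we have found an odd grading.

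\begin{lemma}[One generator]\label{LemmaOne}
If $M=\hS/I$ has length at most $11$, then $\eps(M)=0$.
\end{lemma}

\begin{proof}
If $I\not\subseteq\mm^2$, we may assume $z\in I$, and then $I$ is homogeneous for the weights $(0,0,1)$. If $I\subseteq\mm^3$, then $\mm^4\subseteq I$ for reasons of length, and $I$ is homogeneous. So assume that $I\subseteq\mm^2$ and that the space $W$ of quadratic parts of elements of $I$ is nonzero. If $W$ contains a form which is not a square, we conclude by Lemma \ref{LemmaRecognition} and Corollary \ref{CorTypeA}.

Otherwise we may assume $W=\langle x^2\rangle$, so that $h_2=5$ and $h_3\le2$. Choose $x^2+u+\cdots\in I$, with $u\in S_3$. Let $I_3\subseteq S_3$ be the space of cubic parts of elements of $I\cap\mm^3$. Let $V$ and $\bar u$ be the images of $I_3$ and $u$ in $\kk[y,z]_3$. Then $\dim V\ge4-h_3\ge2$. If $\bar u+V$ contains a form which is not a cube, we conclude by Lemma \ref{LemmaRecognition} and Theorem \ref{TheoremDuVal}.

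If not, $\bar u+V$ coincides with the irreducible surface of cubes, which is possible only in characteristic $3$. Then $\bar u\in V$ and $\dim V=h_3=2$. It follows that $\mm^4\subseteq I$ and that $I_3$ is the full preimage of $V$. Hence $u\in I$, and $I$ is homogeneous.
\end{proof}

\begin{lemma}[Two generators]\label{LemmaTwo}
If an $\hS$-module $M$ of length at most $7$ is generated by two elements, then $\eps(M)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemmaOne} we may write $M=F/K$, with $F=\hS e_1\oplus\hS e_2$ and $K\subseteq\mm F$. A module killed by $\mm^2$ is graded, so we assume $\mm^2M\ne0$. Then $h_1\le4$, and the space $\Lambda\subseteq S_1e_1\oplus S_1e_2$ of linear parts of elements of $K$ has dimension $6-h_1\ge2$. By Lemma \ref{LemmaRecognition} and Corollary \ref{CorTypeA}, we may assume that the determinant of any two elements of $\Lambda$ is a square. We claim that, after linear changes of variables and of basis, $\Lambda$ is one of
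$$\text{(a) }\langle xe_2,ye_2\rangle,\qquad\text{(b) }\langle xe_1+\ell e_2,\ xe_2\rangle\ \text{ with }\ell\in\{0,y\},\qquad\text{(c) }S_1e_2.$$

Suppose first that all determinants vanish. A vector with two independent linear entries has zero determinant only with its own scalar multiples. So every element of $\Lambda$ is a linear form times a constant vector, and these constant vectors are proportional. This gives (a) or (c). Suppose next that two elements have determinant $x^2$. The same reasoning shows that, after constant row and column operations, their matrix has a row or a column divisible by $x$. Hence they span a space as in (b). Subtracting a combination of them from any further element of $\Lambda$, we get $\ell_1e_1+\ell_2e_2$ with $\ell_1,\ell_2\in\langle y,z\rangle$. Since $x\ell_1$ is a square, $\ell_1=0$. Then $x\ell_2$ is a square, so $\ell_2=0$. The claim follows.

In cases (a) and (b) the Hilbert function is $(2,4,1)$. Let $w$ span $\mm^2M$. The two displayed elements of $\Lambda$ map to multiples of $w$ in $M$. If both multiples vanish, then $M$ is standard graded. We can alter them by adding quadrics to the variables, and this does not change the action of $S_2$ on $M$.

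\emph{Case (a).} If $S_2e_2\ne0$ in $M$, we adjust $x$ and $y$ so that $xe_2=ye_2=0$. If $S_2e_2=0$, then $M$ is graded with $\deg e_1=0$, $\deg e_2=1$, and variables of degree $1$.

\emph{Case (b).} Suppose that $S_2e_2=0$ in $M$. Then $S_2e_1\ne0$, and we adjust $x$ so that $xe_1=-\ell e_2$. In particular, $x\mm e_1=0$. Assign to the basis
$$e_1,\ e_2,\ ye_1,\ ze_1,\ ye_2,\ ze_2,\ w$$
the degrees $0,1,2,2,3,3,4$. This makes $M$ graded for the weights $(3,2,2)$, whose sum is odd.

Now suppose that $S_2e_2\ne0$. If $\ell=y$, we adjust $x$ so that $xe_2=0$, and then adjust $y$ so that $xe_1+ye_2=0$. If $\ell=0$, then $\Lambda$ is preserved by every change of basis. By the previous paragraph, we may assume that no nonzero combination of $e_1,e_2$ is killed by $S_2$. Then $q\mapsto(qe_1,qe_2)$ maps $S_2$ onto $\kk w\oplus\kk w$, and we adjust $x$ so that $xe_1=xe_2=0$.

\emph{Case (c).} Here $\mm e_2\subseteq\mm^2M$. By Nakayama's lemma, the cyclic submodule $M'=\hS e_1$ satisfies $\mm M'=\mm M$, so its Hilbert function is $(1,3,h_2,\dots)$. If $\mm^3M=0$, then $M'$ is standard graded, and so is $M$ with $\deg e_2=1$.

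Otherwise the Hilbert function of $M'$ is $(1,3,1,1)$, and we use the usual normal form for such algebras, as in \cite{Sally}. Since $S_2$ is spanned by squares, we can choose $z$ with $\mm^2M'=z^2M'$. Then $w=z^3e_1$ spans $\mm^3M'$. Subtracting multiples of $z$ from $x$ and $y$, and an element of $zM'$ from $e_2$, we arrange that $xze_1=yze_1=ze_2=0$, while still $\mm e_2\subseteq\mm^2M'$. The elements of $\mm^2M'$ killed by $z$ are the multiples of $w$. Hence there are a symmetric bilinear form $\beta$ and a linear form $\lambda$ on $\langle x,y\rangle$ such that
$$\ell\ell'e_1=\beta(\ell,\ell')w,\qquad \ell e_2=\lambda(\ell)w.$$
If $\lambda=\beta(\ell_0,-)$ for some $\ell_0$, replace $e_2$ by $e_2-\ell_0e_1$, and choose $x,y$ orthogonal for $\beta$. If not, choose $y$ in the radical of $\beta$ with $\lambda(y)\ne0$, and choose $x$ spanning $\ker\lambda$. In both cases $xye_1=xe_2=0$. Grade $S$ by $\Z/2$ with weights $(1,0,0)$. Placing $xe_1$ in degree $1$ and $e_1,ye_1,ze_1,z^2e_1,w,e_2$ in degree $0$ gives an odd grading of $M$.
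\end{proof}

We can now answer Question \ref{QueQuot} completely. The case $r=1$ is Theorem \ref{TheoremMain}.

\begin{thm}\label{TheoremQuot}
Let $X$ be a smooth threefold over an algebraically closed field $\kk$ of any characteristic, and let $\mathcal F$ be a vector bundle of rank $r$. The congruence $\dim T_\xi\equiv rd\pmod2$ holds for all $\xi\in\Quot^d_X(\mathcal F)$ if and only if
$$\ch\kk=2\qquad\text{or}\qquad d\le\begin{cases}11&\text{if }r=1,\\7&\text{if }r=2,\\6&\text{if }r\ge3.\end{cases}$$
\end{thm}

\begin{proof}
Corollary \ref{CorOdd} covers characteristic $2$, so assume $\ch\kk\ne2$. Examples \ref{ExampleEightTwelve} and \ref{ExampleSeven} give modules with $\eps=1$, of lengths $12,8,7$ and with $1,2,3$ generators, respectively. Since $\eps(\kk)=0$, adding distinct reduced points gives counterexamples for all $(r,d)$ outside the stated range.

Inside the range, Lemmas \ref{LemmaOne} and \ref{LemmaTwo} settle $r\le2$. It remains to show that $\eps(M)=0$ for every $\hS$-module $M$ of length at most $6$. By Corollary \ref{CorOdd} we may assume that $M$ is indecomposable. By Lemma \ref{LemmaTwo} we may assume that both $M$ and $M^\vee$ need at least three generators. Then $\mm M$ has dimension at most $3$, and the socle has dimension at least $3$. The socle lies in $\mm M$, since $\kk$ is not a direct summand of $M$. So the two coincide and $\mm^2M=0$. Thus $M$ is graded and $\eps(M)=0$.
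\end{proof}

We end with the optimal form of the theorem of \cite{RS} on homogeneous ideals. The sufficiency of the first condition below was proved there for torsion-free $\Gamma$.

\begin{thm}\label{TheoremGradings}
Assume $\ch\kk\ne2$. Let $S$ be graded by an abelian group $\Gamma$ generated by $\deg x,\deg y,\deg z$. Conjecture \ref{ConjOP} holds for all homogeneous ideals of finite colength if and only if either $\deg x+\deg y+\deg z\notin2\Gamma$, or all these ideals are monomial.
\end{thm}

\begin{proof}
Both conditions are sufficient by Corollary \ref{CorOdd}. For the converse, write $\Gamma=\Z^3/\Pi$ and assume $\sigma\in2\Gamma$. Then $\Pi$ contains a vector $v$ with three odd entries.

Suppose that $\Pi$ is generated by one vector with positive entries. Each variable has a degree of infinite order, so it is nilpotent modulo any homogeneous ideal $I$ of finite colength. The monomials of a given degree are totally ordered by divisibility. Hence every nonzero homogeneous polynomial is a monomial times a unit of $S/I$, and $I$ is monomial.

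In all other cases we can choose $v$ with entries of both signs. This is clear if $\Pi$ has rank one. If the rank is larger, add to $v$ a large even multiple of a nonzero vector of $\Pi$ with coordinate sum zero. Up to sign and a permutation of the variables, $v=(v_1,v_2,-v_3)$ with all $v_i$ positive and odd.

Let $I$ be the extension of the ideal $I_0$ of Example \ref{ExampleEightTwelve} under the substitution
$$(x,y,z)\mapsto(x^{3v_1},y^{3v_2},z^{v_3}).$$
It is generated by monomials and by $x^{3v_1}y^{3v_2}-z^{3v_3}$, so it is homogeneous. The substitution makes $S$ a free module of odd rank $9v_1v_2v_3$ over itself. By flat base change, $\len S/I$ and $hom(I,S/I)$ are obtained from $\len S/I_0$ and $hom(I_0,S/I_0)$ by multiplying by this rank. Hence $\eps(S/I)=1$.
\end{proof}

\end{document}
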